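\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\E{\mathbb E}\def\PP{\mathbb P}\def\R{\mathbb R}\def\1{\mathbf 1}
\def\sF{\mathcal F}\def\sG{\mathcal G}\def\sH{\mathcal H}\def\sP{\mathcal P}
\def\eps{\varepsilon}\def\wt{\widetilde}
\def\<{\langle}\def\>{\rangle}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the stochastic maximum principle\\ for sub-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stochastic maximum principle (SMP) of Zhang and Chen
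for systems driven by a sub-diffusion $B_{L_t}$, where $L$ is the inverse of an
independent subordinator with positive drift. The control domain need not be convex
and the control may enter the diffusion coefficient. The proof rests on one
inequality for the increment of the cost, which serves both spiking and convex
variations. It uses no variational equations, no martingale representation theorem
and no Markov property. The adjoint equations may be posed in any filtration for
which the sub-diffusion is a martingale, so the original formulation and the later
one with projected adjoint processes are obtained together. Three examples show
where the printed statement of the original theorem has to be amended.

\medskip
\noindent{\bf Keywords}: Sub-diffusion, stochastic maximum principle,
increment formula, adjoint equation

\medskip
\noindent{\bf AMS 2020 Subject Classification:} Primary 93E20, 60H10; Secondary 49K45
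\end{abstract}

\section{Introduction}

The subject of this paper is the optimal control of stochastic differential equations
driven by a sub-diffusion, that is, by a Brownian motion $B$ run with the inverse $L$
of an independent subordinator $S$. Each jump of $S$ freezes $B_{L_t}$ for a while.
This makes it a model for trapped particles \cite{MK} and for markets with inactive
periods \cite{ZC}. Throughout, $S$ has drift $\kappa>0$ and an arbitrary L\'evy measure.

For Brownian noise, the stochastic maximum principle (SMP) goes back to Kushner
\cite{Ku}. Peng \cite{Pe} obtained it for a general control domain and a controlled
diffusion coefficient, by adding a second adjoint pair $(P,Q)$ to the usual pair
$(p,q)$; see also \cite[Chapter 3]{YZ}. Zhang and Chen \cite[Theorem 5.12]{ZC}
carried Peng's principle over to sub-diffusions. Following Peng's scheme, they
approximate the perturbed state by the solutions of two variational equations.
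Estimating the errors, expanding the cost and removing these solutions again by
duality takes ten lemmas. They also use the Markov property of the sub-diffusion
paired with its overshoot, the renewal density of $S$, and a martingale representation
theorem, with which they solve the adjoint backward stochastic differential equations
(BSDEs). The representation theorem has since been corrected: it holds when $L$ is
revealed at time $0$ (see \cite[Section 1 and Theorem 2.2]{ZC2} and reference 19
there). Using the corrected theorem and weighted estimates, Zhang and Chen \cite{ZC2}
recently proved an SMP in terms of projections of the adjoint processes. That paper
also covers $\kappa=0$ and higher dimensions, which we do not consider.

We give a direct proof in the setting of \cite{ZC}. It is simpler in the following
respects.

\begin{enumerate}
\item[1)] The perturbed state is never expanded. Let $\xi$ be the exact difference of
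the states under two controls $u$ and $\bar u$. The adjoint equations make the drift of
$p\xi+\frac12P\xi^2$, less the increment of the running cost, equal to the expression
in the SMP up to an error of order $|\xi|\,|u-\bar u|+|\xi|^3$. One moment bound
controls this error. The result, Proposition \ref{P:main}, takes the place of
Lemmas 5.2--5.11 of \cite{ZC}.

\item[2)] Proposition \ref{P:main} does not depend on the shape of the perturbation.
So it also gives the SMP for convex variations \cite[Theorem 5.17]{ZC}, with no
further estimate on the state.

\item[3)] Orthogonal projection of martingales replaces martingale representation.
It works in every filtration for which the sub-diffusion is a martingale, and no
enlargement of filtration is needed. The overshoot enters only through a pathwise
identity.
\end{enumerate}

\begin{remark}\label{R:1.1}\rm
\begin{enumerate}
\item[(i)] The idea of working with exact increments is not new. In deterministic
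control it is due to Rozonoer \cite{Ro}. The closest precedent for 1) is the work of
Mou and Yong \cite{MY} on Brownian systems. They express the difference of two costs
through the Hamiltonian and the adjoint processes, and deduce a variational formula
along a suitable family of spike variations. Ma, Meng and Tang \cite{MMT}, developing
an idea of Peng, also avoid expanding the state, in the setting of jump diffusions.
They use the whole conditional cost field of $\bar u$, which calls for stochastic
flows, the It\^o--Wentzell formula and much smoother coefficients. Up to sign,
$p\xi+\frac12P\xi^2$ is the second order Taylor increment of that field. What we add
is the reduction of the whole proof for sub-diffusions to the pointwise bound
\eqref{e:point}, in an arbitrary filtration.

\item[(ii)] The two preparatory lemmas are known in substance, and we include their
short proofs. For Lemma \ref{L:clock} see \cite[Chapter 1]{Be} and
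\cite[Lemma 2.3]{ZC2}. For BSDEs with an orthogonal martingale term, as in Lemma
\ref{L:BSDE}, see \cite{EH}, and for their use as adjoint equations see, e.g., \cite{SW}.

\item[(iii)] The printed statement of \cite[Theorem 5.12]{ZC} needs three amendments,
each of which is forced by an example in Section \ref{S:ex}. First, the term containing
$q$ is printed with the wrong sign; ours is the sign reached in the proof given there.
Second, local optimality must refer to spiking variations, as it does in that proof,
and not to variations $\bar u+\eps w$. Third, the adjoint equations of \cite{ZC} need
not be solvable, so we allow an orthogonal martingale term. Whenever they are solvable,
our theorem applies to their solutions as they stand. The assumptions on the
coefficients, the controls and the subordinator are those of \cite{ZC}.
\end{enumerate}
\end{remark}

Section \ref{S:model} sets up the control problem. Section \ref{S:over} relates the
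overshoot to the quadratic variation of the sub-diffusion, and Section \ref{S:BSDE}
solves linear BSDEs. The SMPs are proved in Section \ref{S:SMP}, and Section \ref{S:ex}
contains the examples. Results of \cite{ZC} are numbered as in its arXiv version.

\section{The model}\label{S:model}

Let $B$ be a standard Brownian motion on $\R$ and let $S$ be an independent
subordinator with drift $\kappa>0$, both starting from $0$. Put
$L_t:=\inf\{r>0:S_r>t\}$. Fix $a\ge0$, $T>0$ and $x_0\in\R$. The sub-diffusion and
its overshoot are
$$
X_t:=B_{L_{(t-a)^+}}\qquad\hbox{and}\qquad R_t:=a+S_{L_{(t-a)^+}}-t .
$$
All filtrations are taken right continuous and complete. Let $\{\sF'_t\}$ be generated
by $X$, and let $\{\sF^S_t\}$ be obtained from it by adding the whole path of $S$ at
time $0$. Given $S$, the process $X$ is continuous and centered Gaussian, with
independent increments and variance $L_{(t-a)^+}\le t/\kappa$. Hence in both
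filtrations $X$ is a square integrable martingale with $\<X\>_t=L_{(t-a)^+}$.

Write $\mu:=dt\times\PP$ on $[0,T]\times\Omega$, $\|\cdot\|$ for the norm of $L^2(\mu)$,
and $\sP'$ for the $\sigma$-field of $\{\sF'_t\}$-progressively measurable sets.
Let $U$ be a non-empty Borel subset of $\R$. An \emph{admissible control} is a
$U$-valued $\sP'$-measurable process $u$ with $\|u\|<\infty$. Its state and cost are
given by
\begin{gather}
dx^u(t)=b(t,x^u(t),u(t))\,dt+\sigma(t,x^u(t),u(t))\,dX_t,\qquad x^u(0)=x_0,
\label{e:state}\\
J(u):=\E\Big[\int_0^Tf(t,x^u(t),u(t))\,dt+h(x^u(T))\Big].\nonumber
\end{gather}
The following is \cite[Hypothesis 5.1]{ZC}. It is in force from now on.

\begin{hypothesis}\label{H}\rm
The functions $b,\sigma,f:[0,T]\times\R\times U\to\R$ are Borel and $C^2$ in $x$, and
$h\in C^2(\R)$. There is a constant $C_0$ with the following properties. For
$\varphi=b,\sigma,f$, we have $|\varphi(t,0,u)|\le C_0$, and
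$\varphi,\varphi_x,\varphi_{xx}$ are $C_0$-Lipschitz in $x$ and in $u$. The functions
$h'$ and $h''$ are $C_0$-Lipschitz.
\end{hypothesis}

In particular $\varphi_x,\varphi_{xx}$ and $h''$ are bounded by $C_0$, and
$|\varphi(t,x,u)|\le C_0(1+|x|)$. As $d\<X\>_t\le dt/\kappa$, the standard theory of
Lipschitz equations shows that \eqref{e:state} has a unique solution, which is continuous
and $\{\sF'_t\}$-adapted, and that $\sup_{t\le T}|x^u(t)|$ has moments of all orders.

\begin{definition}\label{D:opt}\rm
An admissible control $\bar u$ is \emph{locally optimal for spiking variations} if, for
every admissible $w$ and $t\in[0,T)$, the control $u^\eps$ that equals $w$ on
$[t,t+\eps]$ and $\bar u$ elsewhere satisfies $J(\bar u)\le J(u^\eps)$ for all
sufficiently small $\eps>0$.
\end{definition}

Every minimizer of $J$ has this property, and so does every local minimizer for the
norm $\|\cdot\|$.

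\section{Overshoot process}\label{S:over}

\begin{lemma}\label{L:clock}
There is a $\sP'$-measurable process $K$ with values in $\{0,1/\kappa\}$ such that
$d\<X\>_t=K_t\,dt$ and $K_t=\kappa^{-1}\1_{\{R_t=0\}}$ $\mu$-a.e.
\end{lemma}

\pf For $t<a$ we have $\<X\>_t=0$ and $R_t>0$, so by a time shift we may take $a=0$.
As $S$ is strictly increasing, the intervals $[S_{r-},S_r]$, $r\ge0$, partition
$[0,\infty)$, and $L=r$ on $[S_{r-},S_r]$. Hence
$\{s:R_s>0\}=\bigcup_r[S_{r-},S_r)$. For $r=L_t$ this set contains $[t,S_r)$, and so
$$
\int_0^t\1_{\{R_s=0\}}\,ds=\int_0^{S_r}\1_{\{R_s=0\}}\,ds
=S_r-\sum_{0<r'\le r}(S_{r'}-S_{r'-})=\kappa r=\kappa\<X\>_t .
$$
It remains to put $K_t:=1/\kappa$ if
$\limsup_{n}n\big(\<X\>_t-\<X\>_{(t-1/n)^+}\big)>0$, and $K_t:=0$ otherwise. \qed

\section{Orthogonal decomposition and BSDEs}\label{S:BSDE}

Fix any filtration $\{\sG_t\}$ for which $X$ is a martingale, for instance
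$\{\sF'_t\}$ or $\{\sF^S_t\}$. It contains $\{\sF'_t\}$, and the integral of a
$\sP'$-measurable process against $X$ is the same in both. Let $\sH$ be the space of
$\{\sG_t\}$-progressively measurable processes in $L^2(\mu)$. We use two standard facts
about a square integrable c\`adl\`ag $\{\sG_t\}$-martingale $M$ on $[0,T]$.

\begin{enumerate}
\item[(A)] There is a unique decomposition $M=M_0+\int_0^\cdot Z\,dX+N$ in which
$Z\in\sH$ vanishes on $\{K=0\}$ and $N$ is a square integrable martingale with $N_0=0$
and $[N,X]=0$. This is the Kunita--Watanabe decomposition \cite{KW},
\cite[Section IV.3]{Pr}, obtained by projecting $M_T$ onto the closed subspace of
stochastic integrals against $X$.

\item[(B)] If $V$ is adapted and c\`adl\`ag with $\E\sup_tV_t^2<\infty$, then
$\int_0^\cdot V_{t-}\,dM_t$ is a martingale. This follows from the
Burkholder--Davis--Gundy inequality, since $\E\big[\sup_t|V_t|\,[M]_T^{1/2}\big]<\infty$.
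\end{enumerate}

For $\zeta\in L^2(\sG_T)$, a solution of
\begin{equation}\label{e:BSDE}
dY_t=-g_t\,dt+Z_t\,dX_t+dN_t,\qquad Y_T=\zeta,
\end{equation}
consists of an adapted c\`adl\`ag process $Y$ with $\E\sup_tY_t^2<\infty$ and a pair
$(Z,N)$ as in (A).

\begin{lemma}\label{L:BSDE}
Let $\alpha,\beta,\gamma\in\sH$, with $\alpha$ and $\beta$ bounded. Then \eqref{e:BSDE}
with $g=\alpha Y+\beta Z+\gamma$ has a unique solution.
\end{lemma}

\pf For a given $g\in\sH$, equation \eqref{e:BSDE} says that $Y_t+\int_0^tg_s\,ds$ is
the martingale with terminal value $\zeta+\int_0^Tg_s\,ds$. By (A) and Doob's inequality
it has a unique solution $(Y^g,Z^g,N^g)$. So we need a unique fixed point in $\sH$ of
$g\mapsto\alpha Y^g+\beta Z^g+\gamma$.

Let $\hat g$ be the difference of two elements of $\sH$, and let
$(\hat Y,\hat Z,\hat N)$ be the difference of the corresponding solutions. Put
$\|g\|_\lambda^2:=\E\int_0^Te^{\lambda t}g_t^2\,dt$. Apply It\^o's formula to
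$e^{\lambda t}\hat Y_t^2$, take expectations using (B), and drop the non-negative
contributions of $\hat Y_0^2$ and $[\hat N]$. Since $\hat Y_T=0$, this gives
$$
\lambda\|\hat Y\|_\lambda^2+\kappa^{-1}\|\hat Z\|_\lambda^2
\le2\|\hat Y\|_\lambda\|\hat g\|_\lambda
\le\frac\lambda2\|\hat Y\|_\lambda^2+\frac2\lambda\|\hat g\|_\lambda^2 .
$$
Hence the map is a contraction for $\|\cdot\|_\lambda$ when $\lambda$ is large. \qed

\section{Stochastic maximum principle}\label{S:SMP}

\subsection{Increment of the cost}

Fix an admissible control $\bar u$, not necessarily optimal, with state $\bar x$.
Derivatives of $b,\sigma,f$ written without arguments are evaluated at
$(t,\bar x(t),\bar u(t))$. By Lemma \ref{L:BSDE}, applied twice, the adjoint equations
\begin{align}
dp&=-\big(b_xp+K\sigma_xq-f_x\big)\,dt+q\,dX+dN^{1},\label{e:p}\\
dP&=-\big(2b_xP+K\sigma_x^2P+2K\sigma_xQ+b_{xx}p+K\sigma_{xx}q-f_{xx}\big)\,dt
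+Q\,dX+dN^{2},\label{e:P}
\end{align}
with $p(T)=-h'(\bar x(T))$ and $P(T)=-h''(\bar x(T))$, have unique solutions in the
filtration $\{\sG_t\}$. In particular,
$$
W:=1+|p|+|q|+|P|+|Q|\in L^2(\mu).
$$
For $v\in U$ and $\varphi=b,\sigma,f$, put
$\delta\varphi(t,v):=\varphi(t,\bar x(t),v)-\varphi(t,\bar x(t),\bar u(t))$ and
\begin{equation}\label{e:Gamma}
\Gamma(t,v):=p(t)\,\delta b(t,v)-\delta f(t,v)
+K_t\Big(q(t)\,\delta\sigma(t,v)+\tfrac12P(t)\,\delta\sigma(t,v)^2\Big).
\end{equation}
Note that $\Gamma(t,\bar u(t))=0$. Also, $|\Gamma(t,v)|$ is at most a constant multiple
of the $\mu$-integrable process $W(1+|\bar x|)^2$, uniformly in $v$.

\begin{prop}\label{P:main}
There is a constant $C$ such that, for every $\eta>0$ and every admissible control $u$
with $\int_0^T|u(t)-\bar u(t)|^2\,dt\le\eta^2$ a.s.,
\begin{equation}\label{e:main}
\Big|J(\bar u)-J(u)-\E\int_0^T\Gamma(t,u(t))\,dt\Big|
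\le C\eta^2\Big(\eta+\big\|W\1_{\{u\ne\bar u\}}\big\|\Big).
\end{equation}
\end{prop}

\pf Below, $C$ denotes constants that depend only on $C_0,\kappa,T$ and $\|W\|$. Put
$\xi:=x^u-\bar x$ and $\rho:=|u-\bar u|$. For $\varphi=b,\sigma,f$, write
$\delta\varphi:=\delta\varphi(t,u(t))$ and
$$
\Delta\varphi:=\varphi(t,x^u,u)-\varphi(t,\bar x,\bar u),\qquad
\Delta_1\varphi:=\Delta\varphi-\varphi_x\xi,\qquad
\Delta_2\varphi:=\Delta_1\varphi-\tfrac12\varphi_{xx}\xi^2 .
$$

\emph{Step 1: It\^o's formula.} We have $\xi(0)=0$ and
$$
d\xi=\Delta b\,dt+\Delta\sigma\,dX,\qquad
d\big(\tfrac12\xi^2\big)=\big(\xi\Delta b+\tfrac12K(\Delta\sigma)^2\big)dt
+\xi\Delta\sigma\,dX .
$$
Apply the product rule with \eqref{e:p} and \eqref{e:P}. The martingales $N^1$ and $N^2$
contribute no covariation, as $[N^i,X]=0$. The stochastic integrals have mean zero by (B),
because $|\xi|$ and $|\Delta\sigma|$ are bounded, uniformly in $t$, by a random variable
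with moments of all orders. Thus
\begin{align}
\E\big[p(T)\xi(T)\big]&=\E\int_0^T\big(p\,\Delta_1b+Kq\,\Delta_1\sigma+f_x\xi\big)\,dt,
\label{e:first}\\
\E\big[\tfrac12P(T)\xi(T)^2\big]&=\E\int_0^T\Big(\xi\big(P\Delta_1b+KQ\Delta_1\sigma\big)
+\tfrac12KP\big((\Delta\sigma)^2-\sigma_x^2\xi^2\big)\nonumber\\
&\hskip0.9in-\tfrac12\big(b_{xx}p+K\sigma_{xx}q-f_{xx}\big)\xi^2\Big)\,dt.\nonumber
\end{align}
By the terminal conditions and Taylor's formula, the sum of the left sides differs from
$\E[h(\bar x(T))-h(x^u(T))]$ by at most $C_0\E|\xi(T)|^3$. Adding the two identities and
subtracting $\E\int_0^T\Delta f\,dt$, we get
\begin{equation}\label{e:incr}
\Big|J(\bar u)-J(u)-\E\int_0^TD\,dt\Big|\le C_0\,\E|\xi(T)|^3,
\end{equation}
where
$$
D:=p\,\Delta_2b+Kq\,\Delta_2\sigma-\Delta_2f+\xi\big(P\Delta_1b+KQ\Delta_1\sigma\big)
+\tfrac12KP\big((\Delta\sigma)^2-\sigma_x^2\xi^2\big).
$$

\emph{Step 2: a pointwise bound.} We claim that
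\begin{equation}\label{e:point}
|D-\Gamma(t,u(t))|\le CW\,|\xi|\,(\rho+\xi^2).
\end{equation}
Replacing $u$ by $\bar u$ changes $\varphi(t,x,u)$ and $\varphi_x(t,x,u)$ by at most
$C_0\rho$. With Taylor's formula in $x$, this gives $|\delta\varphi|\le C_0\rho$,
$|\Delta_1\varphi|\le C_0(\rho+\xi^2)$ and
$$
|\Delta_2\varphi-\delta\varphi|
=\Big|\int_0^\xi\big(\varphi_x(t,\bar x+y,u)-\varphi_x-\varphi_{xx}\,y\big)\,dy\Big|
\le C_0|\xi|(\rho+\xi^2).
$$
These bounds take care of every term of $D$ but the last. For that term, note that
$\theta:=\Delta\sigma-\delta\sigma=\sigma(t,x^u,u)-\sigma(t,\bar x,u)$ satisfies
$|\theta|\le C_0|\xi|$, so
$$
\big|(\Delta\sigma)^2-\sigma_x^2\xi^2-(\delta\sigma)^2\big|
=\big|(\theta+\sigma_x\xi)\,\Delta_1\sigma+(\theta-\sigma_x\xi)\,\delta\sigma\big|
\le4C_0^2|\xi|(\rho+\xi^2).
$$
This proves \eqref{e:point}.

\smallskip
\emph{Step 3: a moment bound.} Let $\xi^*_t:=\sup_{s\le t}|\xi(s)|$. Since $|\Delta b|$
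and $|\Delta\sigma|$ are at most $C_0(|\xi|+\rho)$, the H\"older and
Burkholder--Davis--Gundy inequalities give
$$
\E(\xi_t^*)^6\le C\,\E\Big(\int_0^t(\xi^2+\rho^2)\,ds\Big)^3
\le C\int_0^t\E(\xi_s^*)^6\,ds+C\eta^6 .
$$
The left side is finite, so $\E(\xi^*_T)^6\le C\eta^6$ by Gronwall's inequality. Hence
$\E|\xi(T)|^3+\|\xi^3\|\le C\eta^3$ and
$\|\rho\xi\|^2\le\eta^2\,\E(\xi^*_T)^2\le C\eta^4$. By the Cauchy--Schwarz inequality,
$$
\E\int_0^TW|\xi|(\rho+\xi^2)\,dt
\le\big\|W\1_{\{u\ne\bar u\}}\big\|\,\|\rho\xi\|+\|W\|\,\|\xi^3\|
\le C\eta^2\Big(\big\|W\1_{\{u\ne\bar u\}}\big\|+\eta\Big).
$$
Now \eqref{e:main} follows from \eqref{e:incr} and \eqref{e:point}. \qed

\subsection{Spiking variation}

Let $\wt p,\wt q,\wt P$ be the conditional expectations of $p,q,P$ given $\sP'$ under the
finite measure $\mu$. When $\{\sG_t\}=\{\sF'_t\}$, they are just $p,q,P$. As in \cite{ZC},
the Hamiltonian is $H(t,x,u,p):=b(t,x,u)\,p-f(t,x,u)$.

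\begin{theorem}[SMP for spiking variations]\label{T:spike}
Assume Hypothesis \ref{H}, and let $\bar u$ be optimal or, more generally, locally optimal
for spiking variations. Then for almost every $t\in[0,T]$, almost surely,
\begin{align}
&H(t,\bar x(t),\bar u(t),\wt p(t))-H(t,\bar x(t),v,\wt p(t))\nonumber\\
&\qquad-\frac1\kappa\1_{\{R_t=0\}}\Big(\delta\sigma(t,v)\,\wt q(t)
+\frac12\,\delta\sigma(t,v)^2\,\wt P(t)\Big)\ge0\qquad\hbox{for every }v\in U,
\label{e:SMP}
\end{align}
where $\delta\sigma(t,v)=\sigma(t,\bar x(t),v)-\sigma(t,\bar x(t),\bar u(t))$.
\end{theorem}

\pf Define $\wt\Gamma$ by \eqref{e:Gamma} with $\wt p,\wt q,\wt P$ in place of $p,q,P$.
Fix $v\in U$ and an integer $m\ge1$, and let
$$
\Lambda:=\big\{\wt\Gamma(\cdot,v)>0,\ |v-\bar u|\le m\big\}\in\sP',\qquad
F(t):=\E\int_0^t\1_\Lambda\,\wt\Gamma(s,v)\,ds=\E\int_0^t\1_\Lambda\,\Gamma(s,v)\,ds .
$$
The two integrals agree because the coefficients of $p,q,P$ in \eqref{e:Gamma} are
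$\sP'$-measurable and bounded on $\Lambda$. For $t<T$, take $u^\eps$ as in Definition
\ref{D:opt} with the admissible control $w=v\1_\Lambda+\bar u\1_{\Lambda^c}$. For small
$\eps$ we have $J(\bar u)\le J(u^\eps)$, so Proposition \ref{P:main} with
$\eta=m\sqrt\eps$ gives
$$
0\le F(t+\eps)-F(t)=\E\int_0^T\Gamma(s,u^\eps(s))\,ds
\le Cm^2\eps\Big(m\sqrt\eps+\big\|W\1_{[t,t+\eps]}\big\|\Big)=o(\eps).
$$
The absolutely continuous function $F$ therefore has right derivative zero on $[0,T)$.
Hence $F(T)=0$, that is, $\mu(\Lambda)=0$.

Let $m$ run through the positive integers and $v$ through a countable dense subset of $U$.
As $\wt\Gamma(t,v)$ is continuous in $v$, we obtain a single $\mu$-null set outside which
$\wt\Gamma(t,v)\le0$ for all $v\in U$. By Lemma \ref{L:clock} and Fubini's theorem, this
is \eqref{e:SMP}. \qed

\begin{remark}\rm
\begin{enumerate}
\item[(i)] Take $\{\sG_t\}=\{\sF'_t\}$. Since $K_t\,dt=dL_{(t-a)^+}$, the adjoint
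equations of \cite{ZC} are \eqref{e:p}--\eqref{e:P} with $N^1=N^2=0$. If they have
solutions, these coincide with ours by the uniqueness in Lemma \ref{L:BSDE}; the values of
$q$ and $Q$ on $\{K=0\}$ play no role. So Theorem \ref{T:spike} contains
\cite[Theorem 5.12]{ZC}, amended as in Remark \ref{R:1.1}(iii). If $\{\sG_t\}$ is the
enlarged filtration of \cite{ZC2}, we get the formulation with projected adjoint processes
used there, for the present model.

\item[(ii)] The proof is unchanged if $\sP'$ is the progressive $\sigma$-field of any
filtration between $\{\sF'_t\}$ and $\{\sG_t\}$. In particular it covers controls that
observe $(X,R)$, which are excluded from the SMP in \cite{ZC}.

\item[(iii)] Identity \eqref{e:first} holds for every admissible $u$. If $h$ is convex, it
gives
$$
J(\bar u)-J(u)\le\E\int_0^T\big(p\,\Delta_1b+Kq\,\Delta_1\sigma-\Delta_1f\big)\,dt,
$$
so $\bar u$ is optimal if the right side is never positive. This is the sufficient
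condition of \cite[Theorem 6.1]{ZC}, whose proof is thus unaffected by the term $N^1$.
\end{enumerate}
\end{remark}

\subsection{Convex variation}

The notion of local optimality printed in \cite{ZC} leads to the first order condition of
\cite[Theorem 5.17]{ZC}.

\begin{theorem}[SMP for convex variations]\label{T:convex}
Assume Hypothesis \ref{H}. Let $U$ be a non-degenerate interval and let $b,\sigma,f$ be
differentiable in $u$. Suppose that, for every admissible $w$, the control $\bar u+\eps w$
is admissible and satisfies $J(\bar u)\le J(\bar u+\eps w)$ when $|\eps|$ is small. Then
for almost every $t\in[0,T]$, almost surely,
$$
b_u\,\wt p(t)+\kappa^{-1}\1_{\{R_t=0\}}\,\sigma_u\,\wt q(t)-f_u=0 .
$$
\end{theorem}

\pf Put $G:=b_u\wt p+K\sigma_u\wt q-f_u$, and let $w$ be a bounded admissible control.
By Proposition \ref{P:main}, with $\eta$ a constant multiple of $|\eps|$,
$$
J(\bar u)-J(\bar u+\eps w)=\E\int_0^T\Gamma\big(t,\bar u(t)+\eps w(t)\big)\,dt+O(\eps^2).
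$$
For small $|\eps|$ the integrand is bounded by a constant multiple of $|\eps|W$. By
dominated convergence, the left side has derivative
$\E\int_0^T(b_up+K\sigma_uq-f_u)w\,dt=\int Gw\,d\mu$ at $\eps=0$. This derivative vanishes
by local optimality. Now take $v_1\ne v_2$ in $U$ and $\Lambda\in\sP'$. Subtracting the
results for $w=v_1\1_\Lambda+v_2\1_{\Lambda^c}$ and $w=v_2$ gives $\int_\Lambda G\,d\mu=0$.
Hence $G=0$ $\mu$-a.e., and we conclude by Lemma \ref{L:clock} and Fubini's theorem. \qed

\section{Examples}\label{S:ex}

These examples justify Remark \ref{R:1.1}(iii); they are not used in the proofs above.
In each of them $\kappa=1$, $a=x_0=0$, $\{\sG_t\}=\{\sF'_t\}$, and Hypothesis \ref{H} holds.

\begin{example}[The sign of the term containing $q$]\rm
Let $S_r=r$, $U=\{1,2\}$, $b=f=0$, $\sigma=u$ and $h(x)=x^2/2$. Then
$J(u)=\frac12\|u\|^2$, so $\bar u=1$ is optimal, with $p=-B$ and $q=P=-1$. At $v=2$ the
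left side of \eqref{e:SMP} is $1+\frac12$. With the opposite sign in front of $q$, as
printed in \cite[Theorem 5.12]{ZC}, it would be $-1+\frac12<0$.
\end{example}

\begin{example}[The notion of local optimality]\rm
Let $U=\R$, $b=\sigma=h=0$, $f=\sin|u|$ and $\bar u=0$. For every admissible $w$,
dominated convergence gives $J(\eps w)/|\eps|\to\int|w|\,d\mu$ as $\eps\to0$. So
$J(\bar u)\le J(\bar u+\eps w)$ for small $|\eps|$. But the adjoint processes vanish and
\eqref{e:SMP} reads $\sin|v|\ge0$, which fails at $v=3\pi/2$.
\end{example}

\begin{example}[The orthogonal martingale]\rm
Let $S_r=r+T\,\Pi_r$, where $\Pi$ is a Poisson process with first jump time $\tau$, so
that $L_T=T\wedge\tau$. Let $b=f=0$, $\sigma=1$ and $h(x)=\sin x$. Every control is
optimal. If \eqref{e:p} held with $N^1=0$, then $-\cos X_T=p(0)+\int_0^Tq\,dX$. Here $p(0)$
is constant by Blumenthal's zero-one law for $(B,S)$, and the stochastic integral is an
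$\{\sF^S_t\}$-martingale. Conditioning on $S$ would give $e^{-(T\wedge\tau)/2}=-p(0)$,
which is impossible because $T\wedge\tau$ is not constant.
\end{example}

\small
\begin{thebibliography}{99}

\bibitem{Be} J. Bertoin. Subordinators: examples and applications. In
{\it Lectures on Probability Theory and Statistics (Saint-Flour, 1997)}, 1--91,
Lecture Notes in Math. {\bf 1717}. Springer, 1999.

\bibitem{EH} N. El Karoui and S.-J. Huang. A general result of existence and uniqueness
of backward stochastic differential equations. In {\it Backward Stochastic Differential
Equations}, 27--36, Pitman Res. Notes Math. Ser. {\bf 364}. Longman, 1997.

\bibitem{KW} H. Kunita and S. Watanabe. On square integrable martingales.
{\it Nagoya Math. J.} {\bf 30} (1967), 209--245.

\bibitem{Ku} H. J. Kushner. Necessary conditions for continuous parameter stochastic
optimization problems. {\it SIAM J. Control} {\bf 10} (1972), 550--565.

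\bibitem{MMT} X. Ma, Q. Meng and S. Tang. New general maximum principles for optimal
control of stochastic differential equations with random jumps --- a random field
approach. arXiv:2612.33013, 2026.

\bibitem{MK} R. Metzler and J. Klafter. The random walk's guide to anomalous diffusion:
a fractional dynamics approach. {\it Phys. Rep.} {\bf 339} (2000), 1--77.

\bibitem{MY} L. Mou and J. Yong. A variational formula for stochastic controls and some
applications. {\it Pure Appl. Math. Q.} {\bf 3} (2007), 539--567.

\bibitem{Pe} S. Peng. A general stochastic maximum principle for optimal control
problems. {\it SIAM J. Control Optim.} {\bf 28} (1990), 966--979.

\bibitem{Pr} P. E. Protter. {\it Stochastic Integration and Differential Equations},
2nd edition. Springer, 2004.

\bibitem{Ro} L. I. Rozonoer. L. S. Pontryagin's maximum principle in the theory of
optimum systems, I. {\it Automat. Remote Control} {\bf 20} (1959), 1288--1302.

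\bibitem{SW} J. Song and M. Wang. Stochastic maximum principle for systems driven by
local martingales with spatial parameters. arXiv:2106.01241, 2021.

\bibitem{YZ} J. Yong and X. Y. Zhou. {\it Stochastic Controls: Hamiltonian Systems and
HJB Equations}. Springer, 1999.

\bibitem{ZC} S. Zhang and Z.-Q. Chen. Stochastic maximum principle for sub-diffusions
and its applications. {\it SIAM J. Control Optim.} {\bf 62} (2024), 953--981.
arXiv:2305.03676.

\bibitem{ZC2} S. Zhang and Z.-Q. Chen. Stochastic maximum principle for multi-dimensional
sub-diffusions with general subordinators. arXiv:2612.45299, 2026.

\end{thebibliography}
\end{document}
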